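\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\N}{\mathcal N}

\begin{document}

\title{Growth Rate Gap without the Morse Local-to-Global Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han and Liu showed that an infinite-index stable subgroup $H$ of a Morse local-to-global group $G$ has growth rate $\omega(H)<\omega(G)$. We treat an arbitrary finitely generated group $G$ of exponential growth. We prove that its balls have at least $\exp(\omega(H)n+cn/\log n)$ elements, and that $\omega(H)<\omega(G)$ for word metrics arbitrarily close, after rescaling, to any given one. For the wider class of Morse subgroups we obtain the strict inequality in every word metric when the contraction function $\rho$ of $H$ satisfies $\int_1^\infty\rho(t)t^{-2}dt<\infty$, and also when $G$ has rapid decay or is acylindrically hyperbolic.
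\end{abstract}

\section{Introduction}

Stable subgroups, due to Durham and Taylor \cite{DT15}, and the more general Morse subgroups (see Tran \cite{Tran19}) carry the idea of a quasi-convex subgroup from hyperbolic groups to all finitely generated groups. Their growth has so far been compared with that of the ambient group under extra assumptions, such as the Morse local-to-global property of Russell, Spriano, and Tran \cite{RST22}. This paper makes the comparison without them.

Let $G$ act \textit{geometrically}, that is, properly and cocompactly by isometries, on a proper geodesic space $(X,d)$ with basepoint $o$. Write $|g|=d(o,go)$ and $B(n)=\{g\in G:|g|\le n\}$. The \textit{growth rate} of a subgroup $H$ is
\[\omega(H)=\limsup_{n\to\infty}\frac{\log\sharp(B(n)\cap H)}{n}.\]
When $X$ is the Cayley graph of a finite generating set $T$, we also write $\omega_T(H)$.

Dahmani, Futer, and Wise \cite{DFW19} proved $\omega(H)<\omega(G)$ for infinite-index quasi-convex subgroups of non-elementary hyperbolic groups. Legaspi \cite{Leg24} extended this to groups with a constricting element. For stable subgroups of Morse local-to-global groups, the gap was found by Cordes, Russell, Spriano, and Zalloum \cite{CRSZ22} under a torsion or residual finiteness hypothesis, which Han and Liu \cite{HL24} removed. Recently Ragosta \cite{Rag26} obtained it for stable $H$ whenever $\langle H,g\rangle\cong H*\langle g\rangle$ for some $g$ of infinite order. The second half of \cite[Problem 5]{CRSZ22} asks whether the Morse local-to-global property can simply be dropped. Free products are not available in that generality: there are non-elementary groups with Morse elements whose proper subgroups are all cyclic \cite{OOS09}.

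Our first theorem asks only that $G$ have exponential growth. This is necessary for a gap, and it is automatic unless $H$ is virtually cyclic.

\begin{Theorem}\label{thm:stable}
Let a group $G$ of exponential growth act geometrically on $X$, and let $H<G$ be a stable subgroup of infinite index.
\begin{enumerate}
\item There is $c>0$ such that, for all large $n$,
\[\sharp B(n)\ge\exp\Big(\omega(H)\,n+\frac{c\,n}{\log n}\Big).\]
\item For every $\epsilon>0$ and all large $m$, there is a finite symmetric generating set $T$ with $B(m)\subseteq T\subseteq B((1+\epsilon)m)$ and
\[\omega_T(H)<\omega_T(G).\]
\end{enumerate}
\end{Theorem}

The gap for $X$ itself amounts to (1) with $cn$ in place of $cn/\log n$. In (2), the word metric of $T$ multiplied by $m$ is $(1+\epsilon)$-bi-Lipschitz to the orbit metric, up to an additive constant. A gap also survives small bi-Lipschitz changes. So for every pair $(G,H)$ as above, the gap holds on an open and dense set of geometric metrics.

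The second theorem allows any Morse subgroup. By \cite{ACGH17}, the orbit $Ho$ of such a subgroup has a sublinear \textit{contraction function} $\rho$, recalled in Section \ref{sec:prelim}. Put
\[I(n)=\int_1^n\frac{\rho(t)}{t^2}\,dt,\]
and note that $I(n)=o(\log n)$.

\begin{Theorem}\label{thm:morse}
Let $G$ act geometrically on $X$, and let $H<G$ be an infinite Morse subgroup of infinite index with contraction function $\rho$. There are $c,C>0$ such that, for all large $n$,
\[\sharp B(n)\ge\exp\big(\omega(H)\,n+c\,n\,e^{-CI(n)}\big)=\exp\big(\omega(H)\,n+n^{1-o(1)}\big).\]
In particular, if $\int_1^\infty\rho(t)t^{-2}dt<\infty$, then
\[\omega(H)<\omega(G).\]
\end{Theorem}

Strong contraction means that $\rho$ is bounded, whereas the integral already converges for $\rho(t)=t/(\log t)^{1+\epsilon}$. Convergence for one geometric action gives the gap for all of them (Remark \ref{rem:other}). The theorem also shows that any group with such a subgroup has growth at least $\exp(n^{1-o(1)})$. Combined with upper bounds on balls, it gives the gap with no condition on the contraction of $H$.

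\begin{Corollary}\label{cor}
Let $G$ act geometrically on $X$, and assume one of the following.
\begin{enumerate}
\item Some infinite Morse subgroup of infinite index, for example a cyclic one, has a contraction function which is $O(t^\alpha)$ with $\alpha<1$.
\item $G$ has the rapid decay property.
\item $G$ is acylindrically hyperbolic and $X$ is a Cayley graph.
\end{enumerate}
Then $\omega(H)<\omega(G)$ for every infinite Morse subgroup $H$ of infinite index.
\end{Corollary}

Item (3) removes the stability and transversality assumptions from the acylindrically hyperbolic case of \cite{Rag26}. It applies to all such subgroups of $\mathrm{Out}(F_n)$, for instance. Ding and Yang \cite{DY26b} prove related growth gaps in this class by an insertion argument.

We do not settle \cite[Problem 5]{CRSZ22} completely, since we cannot remove the logarithm from Theorem \ref{thm:stable}(1). For the same reason our results do not contain the theorem of \cite{HL24}, which remains sharper for Morse local-to-global groups outside the cases above.

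Both lower bounds come from repeated doubling: two words are joined by an element of $H$ just long enough for the junction to be located from the product. For Theorem \ref{thm:morse}, words of length $n$ need a connector of length about $\rho(n)$. Connectors of sublinear length were used by Ding and Yang \cite{DY26a}, building on Yang's extension lemma \cite{Yang19}, to bound growth from above, and our integral is the one in the de Bruijn--Erd\H{o}s theorem on nearly subadditive sequences \cite{dBE52}. For Theorem \ref{thm:stable} we replace contraction by a count modelled on Haagerup's inequality \cite{Haa79}, which makes length about $n/\log n$ sufficient whatever $\rho$ is.

\paragraph{The structure of this paper.}
Section \ref{sec:prelim} collects definitions and quoted results. Section \ref{sec:morse} studies projections between cosets of a Morse subgroup. Theorem \ref{thm:morse} is proved in Section \ref{sec:words} and Theorem \ref{thm:stable}(1) in Section \ref{sec:products}. Section \ref{sec:gap} derives Theorem \ref{thm:stable}(2) and Corollary \ref{cor}.

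\section{Preliminary}\label{sec:prelim}

\subsection{Notations and conventions}

Throughout, $G$ acts geometrically on $X$. The closed $r$-neighborhood of $A\subseteq X$ is $\N_r(A)$, and $[x,y]$ is a geodesic from $x$ to $y$. For closed $A$, let $\pi_A(x)$ be the set of points of $A$ nearest to $x$, and put
\[d_A(x,y)=\operatorname{diam}(\pi_A(x)\cup\pi_A(y)).\]
This satisfies the triangle inequality. For a subgroup $H$ we write
\[Y=Ho,\qquad H(r)=H\cap B(r),\qquad \omega=\omega(H).\]
A \textit{translate} is a set $gY$ with $g\in G$. The letters $C$ and $P$ denote a constant and a polynomial with positive coefficients. They depend only on the action, $o$, $H$ and $\rho$, and may change from line to line. Cocompactness gives
\begin{equation}\label{eq:balls}
\sharp B(r+s)\le e^{C(s+1)}\,\sharp B(r)\qquad(r,s\ge0).
\end{equation}

\begin{Definition}
A subset of $X$ is $M$-Morse if every $(\lambda,c)$-quasi-geodesic with endpoints on it stays within $M(\lambda,c)$ of it. A subgroup $H$ is \emph{Morse} if $Y$ is $M$-Morse for some function $M$. It is \emph{stable} if the geodesics with endpoints in $Y$ are uniformly Morse and stay uniformly close to $Y$.
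\end{Definition}

We use the following known facts.

\begin{Lemma}\label{lem:known}
\begin{enumerate}
\item \cite[Theorem 1.4]{ACGH17} If $H$ is Morse, it has a \emph{contraction function}: a non-decreasing $\rho:[0,\infty)\to[1,\infty)$ with $\rho(t)=o(t)$ such that $d(x,y)\le d(x,Y)$ implies $d_Y(x,y)\le\rho(d(x,Y))$.
\item \cite[Theorem 1.2]{Tran19} A Morse subgroup is finitely generated and undistorted. It has bounded packing: for each $r$, there is a bound on the number of distinct left cosets that are pairwise within distance $r$.
\item \cite[Theorem 4.8]{Tran19} A subgroup is stable if and only if it is Morse and hyperbolic.
\item \cite[Lemmas 2.2 and 2.3]{Cor17} A geodesic triangle with two $M$-Morse sides is $\delta$-slim and its third side is $M'$-Morse, where $\delta$ and $M'$ depend only on $M$.
\end{enumerate}
\end{Lemma}

For a Morse subgroup $H$, fix $\kappa\ge1$ with $\rho(t)\le t/4$ for $t\ge\kappa$. Fix $D\ge\kappa$ such that every geodesic with endpoints in $\N_\kappa(Y)$ lies in $\N_D(Y)$. Finally, define the sublinear function
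\[\varphi(r)=6\rho(4r)+\kappa.\]

\subsection{Growth estimates for subgroups}

The first lemma is the submultiplicativity argument of \cite{DPPS11}, also used in \cite{HL24}.

\begin{Lemma}\label{lem:annuli}
Let $H$ be an infinite Morse subgroup. For $r>0$, the annulus $\mathcal A(r)=\{h\in H:r-2D\le|h|\le r+2D\}$ has at least $e^{\omega r}$ elements. Hence $\sharp H(r)\ge e^{\omega(r-2D)}$ for all $r\ge0$.
\end{Lemma}

\begin{proof}
For $h\in H(kr)$, mark $[o,ho]$ at the multiples of $r$ and move each mark by at most $D$ into $Y$. This shows that $h\in\mathcal A(r)^iH(r+D)$ for some $i\le k$. Thus $\mathcal A(r)$ is non-empty and $\sharp H(kr)\le(k+1)(\sharp\mathcal A(r))^k\,\sharp H(r+D)$. Let $k\to\infty$.
\end{proof}

A finitely generated group $H$ has \textit{rapid decay} if there is a polynomial $P$ with $\|f*\xi\|_2\le P(r)\|f\|_2\|\xi\|_2$ for all $\xi\in\ell^2(H)$ and all $f$ supported in the word ball of radius $r$. Hyperbolic groups have this property \cite{Jol90,dlH88}. Item (2) below is Sapir's rapid expansion \cite{Sap15}.

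\begin{Lemma}\label{lem:RD}
Let $H\le G$ be a finitely generated undistorted subgroup with rapid decay. For every finite $S\subseteq G$ and $r\ge0$:
\begin{enumerate}
\item $\|1_S*1_{H(r)}\|_2^2$ and $\|1_{H(r)}*1_S\|_2^2$ are at most $P(r)\,\sharp S\,\sharp H(r)$;
\item $\sharp(S\,H(r))\ge\sharp S\,\sharp H(r)/P(r)$;
\item $\sharp H(r)\le P(r)e^{\omega r}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), decompose $S$ along cosets of $H$, and use inversion to exchange the two sides. Since $\|1_S*1_{H(r)}\|_1=\sharp S\,\sharp H(r)$, the Cauchy--Schwarz inequality gives (2). Iterating (2) yields $\sharp H(kr)\ge(\sharp H(r)/P(r))^k$, and (3) follows as $k\to\infty$.
\end{proof}

\section{Properties of Morse subgroups}\label{sec:morse}

In this section and the next, $H$ is an infinite Morse subgroup of infinite index. We start with an explicit form of the geodesic image theorem of \cite{ACGH17}.

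\begin{Lemma}\label{lem:image}
Let $A$ be a translate, let $x,y\in\N_r(A)$, and let $\gamma=[x,y]$.
\begin{enumerate}
\item If $d(\gamma,A)\ge\kappa$, then $d_A(x,y)\le\varphi(r)$.
\item If $\gamma$ meets $\N_\kappa(A)$, first at $p$ and last at $q$, then $d_A(x,p)\le\varphi(r)$, $d_A(q,y)\le\varphi(r)$, and $d(p,q)\ge d_A(x,y)-4\varphi(r)$.
\item In all cases, $d_A(x,y)\le d(x,y)+4\varphi(r)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $d(x,y)\le d(x,A)+d(y,A)$, contraction at $x$ and at $y$ gives $d_A(x,y)\le2\rho(r)$. Otherwise take $x',y'\in\gamma$ with $d(x,x')=d(x,A)$ and $d(y,y')=d(y,A)$. Since $d(x,y)\le d(x,A)+d_A(x,y)+d(y,A)$, we have $d(x',y')\le d_A(x,y)$.

Walk along $\gamma$ from $z_0=x'$ towards $y'$ in steps $d(z_i,z_{i+1})=t_i:=d(z_i,A)$, and stop at the first $z_s$ with $d(z_s,y')\le t_s$. Then $d_A(z_i,z_{i+1})\le t_i/4$ for $i<s$. As $t_s\le d(z_s,y')+2r$, either $t_s\le4r$ or $t_s\le2d(z_s,y')$. So $d_A(z_s,y')\le\rho(4r)+d(z_s,y')/2$. Summing,
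\[d_A(x,y)\le2\rho(r)+\rho(4r)+\tfrac12d(x',y')\le3\rho(4r)+\tfrac12d_A(x,y).\]

(2) If $p=x$, then $d_A(x,p)\le\rho(r)$. Otherwise (1) applies to $[x,p]$. The same holds for $q$, and $d_A(p,q)\le d(p,q)+2\kappa$. This proves (2), and (3) follows from (1) and (2).
\end{proof}

Call two translates \textit{separated} if their distance exceeds $2D$. The distance between two translates is always attained, because the action is proper.

\begin{Lemma}\label{lem:separated}
If $A,A'$ are separated, then $d_A(x,y)\le\varphi(r)$ for all $x,y\in\N_\kappa(A')\cap\N_r(A)$, and $A'\cap\N_r(A)$ is finite. There is $a\in G$ such that $Y$ and $aY$ are separated, and then $H\cap aHa^{-1}$ is finite.
\end{Lemma}

\begin{proof}
The geodesic $[x,y]$ lies in $\N_D(A')$, so Lemma \ref{lem:image}(1) applies. Hence $A'\cap\N_r(A)$ has diameter at most $2r+\varphi(r)$, and it is finite. Bounded packing and infinite index provide $a$. The group $H\cap aHa^{-1}$ preserves the finite non-empty set $aY\cap\N_{|a|}(Y)$, so it is finite.
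\end{proof}

We fix such an $a$. Call $w\in G$ \textit{$\tau$-straight} if $Y$ and $wY$ are separated, $d_Y(o,wo)\le\tau$, and $d_Y(o,w^{-1}o)\le\tau$. The element $a$ is $2|a|$-straight. Straightness is almost preserved by doubling.

\begin{Lemma}\label{lem:glue}
Let $n\ge2D$ satisfy $\phi:=\varphi(5n)\le n$. Let $w=w_1hw_2$, where $w_1,w_2$ are $\tau$-straight, $h\in H$, and
\[|w_1|+|h|+|w_2|\le n,\qquad |h|>4\tau+12\phi+4D.\]
\begin{enumerate}
\item Every geodesic of length at most $n$ from $Y$ to $wY$ has a subsegment of length $|h|/2$ inside $\N_D(w_1Y)$.
\item The element $w$ is $(\tau+\phi)$-straight.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $A=w_1Y$. It is separated from $Y$ and from $wY$. Moreover $o,wo\in\N_n(A)$, $d_A(o,w_1o)\le\tau$ and $d_A(w_1ho,wo)\le\tau$.

\medskip\noindent\textbf{Claim.} If $x\in\N_\kappa(Y)$ and $y\in\N_\kappa(wY)$ both lie in $\N_{5n}(A)$, then every geodesic $[x,y]$ has a subsegment of length at least $|h|/2>2D$ with endpoints in $\N_\kappa(A)$.

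\medskip
Indeed, Lemma \ref{lem:separated} gives $d_A(x,o)\le\phi$ and $d_A(y,wo)\le\phi$. Hence $d_A(x,y)\ge|h|-2\tau-2\phi>|h|/2+4\phi$, and Lemma \ref{lem:image} proves the claim.

(1) Let $x\in Y$ and $y\in wY$ with $d(x,y)\le n$. Let $z$ be the first point of $[wo,y]$ in $\N_\kappa(Y)$, or $z=y$ if there is none. By Lemma \ref{lem:image}, $d_Y(wo,z)\le\phi$. Thus $d(wo,z)\le2n+\phi\le3n$ and $z\in\N_{4n}(A)$. Some $y'\in wY$ is within $D$ of $z$, so the claim, applied to $z$ and $y'$, rules out $z\in\N_\kappa(Y)$. Therefore $z=y$, both $x$ and $y$ lie in $\N_{5n}(A)$, and the claim gives (1).

(2) Since $|h|/2>2D$, part (1) shows that $Y$ and $wY$ are separated. Suppose that $[w_1o,wo]$ contains a point $z\in\N_\kappa(Y)$. By the claim, its subsegment $[z,wo]$ meets $\N_\kappa(A)$. Then $z$ lies on a geodesic with both ends in $\N_\kappa(A)$, so $z\in\N_D(A)$. This is impossible because $Y$ and $A$ are separated. Lemma \ref{lem:image}(1) now gives $d_Y(w_1o,wo)\le\phi$, whence $d_Y(o,wo)\le\tau+\phi$. The same argument applies to $w^{-1}=w_2^{-1}h^{-1}w_1^{-1}$.
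\end{proof}

\section{Almost embedding products of annuli}\label{sec:words}

This section proves Theorem \ref{thm:morse}. Take $L>16|a|+8D$ so large that $\varphi(20t)\le t/48$ for $t\ge L$. It will be enlarged once more below. Define
\[n_0=L,\qquad\phi_j=\varphi(20n_j),\qquad\ell_j=\frac L2+12\sum_{i\le j}\phi_i,\qquad n_{j+1}=2n_j+2\ell_j.\]
As $\sum_{i\le j}n_i\le2n_j$, we have $\ell_j\le n_j$, and so $2n_j\le n_{j+1}\le4n_j$. Put $E_j=\{h\in H:\ell_j\le|h|\le2\ell_j\}$, and define sets of formal words by
\[\mathbb W_0=\{a\},\qquad\mathbb W_{j+1}=\{w_1hw_2:\ w_1,w_2\in\mathbb W_j,\ h\in E_j\}.\]
A word $w\in\mathbb W_j$ has the form $ah_1a\cdots h_{k-1}a$ with $k=2^j$. Its length $\|w\|=k|a|+\sum|h_i|$ is at most $n_j$.

By induction, each word of $\mathbb W_j$ represents a $\tau_j$-straight element, where $\tau_j=2|a|+\sum_{i<j}\phi_i$. Indeed $\ell_j>4\tau_j+12\phi_j+4D$, so Lemma \ref{lem:glue} applies to every word of $\mathbb W_{j+1}$ with $n=4n_j$.

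\begin{Lemma}\label{lem:mult}
There is $C_1$, independent of $L$ and $j$, such that at most $C_1^{2^j}$ words of $\mathbb W_j$ take their value in any one coset $gH$.
\end{Lemma}

\begin{proof}
For $w=ah_1a\cdots h_{k-1}a\in\mathbb W_j$, put $g_0=1$ and $g_i=ah_1\cdots ah_i$. The \textit{chain} of $w$ is the sequence of cosets $(H,g_0aH,\dots,g_{k-1}aH)$. Its consecutive pairs are $(g_iH,g_iaH)$, and such a pair determines $g_i$ up to the finite group $H\cap aHa^{-1}$. So at most $\sharp(H\cap aHa^{-1})^k$ words share a chain.

Call any $G$-translate of such a chain a \textit{$j$-chain}. Let $m_j$ be the supremum of the number of $j$-chains with prescribed first and last cosets. Then $m_0=1$, and it remains to bound $2^{-j}\log m_j$.

A $(j+1)$-chain consists of two $j$-chains meeting at its middle coset. Suppose that $gH$ and $g'H$ are the ends of some $(j+1)$-chain. Fix one geodesic $\gamma$ from $gY$ to $g'Y$ of length at most $n_{j+1}\le4^{j+1}L$, and mark it at the multiples of $L/4$. Let $uH$ be the middle coset of any $(j+1)$-chain with these ends. By Lemma \ref{lem:glue}(1), $uY$ comes within $D$ of a mark. There are at most $4^{j+3}$ marks, and each is within $D$ of $uY$ for at most $\sharp B(2D)$ cosets $uH$. Hence $m_{j+1}\le4^{j+3}\,\sharp B(2D)\,m_j^2$, and
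\[2^{-j}\log m_j\le\sum_{i\ge0}2^{-i-1}\log\big(4^{i+3}\,\sharp B(2D)\big)<\infty.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morse}]
Each $E_i$ contains $\lfloor L/(10D)\rfloor$ disjoint annuli $\mathcal A(r)$. By Lemma \ref{lem:annuli},
\[\sum_{h\in E_i}e^{-\omega|h|}\ge\sigma:=\lfloor L/(10D)\rfloor e^{-2D\omega}.\]
Since $C_1$ does not depend on $L$, we can fix $L$ so large that, for all $j\ge1$ and $k=2^j$,
\[\sum_{w\in\mathbb W_j}e^{-\omega\|w\|}\ge e^{-\omega|a|k}\sigma^{k-1}\ge(eC_1)^k.\]
Let $n\ge n_j$. By Lemma \ref{lem:annuli}, there are at least $e^{\omega(n-2D)}(eC_1)^k$ pairs $(w,h)$ with $w\in\mathbb W_j$ and $h\in H(n-\|w\|)$. By Lemma \ref{lem:mult}, the map $(w,h)\mapsto wh\in B(n)$ is at most $C_1^k$-to-one. Therefore
\begin{equation}\label{eq:gain}
\log\sharp B(n)\ge\omega(n-2D)+2^j\qquad(n\ge n_j,\ j\ge1).
\end{equation}

It remains to compare $2^j$ with $n_j=2^jL\prod_{i<j}(1+\ell_i/n_i)$. From $n_{i+1}\ge2n_i$ and the monotonicity of $\rho$ we get
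\[\sum_{i<j}\frac{\ell_i}{n_i}\le1+24\sum_{i<j}\frac{\phi_i}{n_i},\qquad
\frac{\phi_i}{n_i}\le160(6+\kappa)\int_{80n_i}^{160n_i}\frac{\rho(t)}{t^2}\,dt.\]
These intervals have disjoint interiors, and $I(80n)-I(n)$ is bounded. So $n_j\le C\,2^je^{CI(n_j)}$. Given a large $n$, choose $j$ with $n_j\le n<n_{j+1}\le4n_j$. Then $2^j\ge ne^{-CI(n)}/(4C)$, and \eqref{eq:gain} finishes the proof.
\end{proof}

\begin{Remark}\label{rem:other}
The balls and $\omega(H)$ in Theorem \ref{thm:morse} may be measured with the length $|\cdot|'$ of any other geometric action, while $\rho$ is still taken in $X$. Choose $\lambda\ge1$ with $\lambda^{-1}|g|'\le|g|\le\lambda|g|'$ for all but finitely many $g$, and use
\[\ell_j=\frac{L}{2\lambda^2}+12\sum_{i\le j}\phi_i,\quad n_{j+1}=2n_j+2\lambda^2\ell_j,\quad E_j=\{h\in H:\lambda\ell_j\le|h|'\le2\lambda\ell_j\}.\]
For large $L$ we still have $n_{j+1}\le4n_j$, and the words of $\mathbb W_j$ have length at most $n_j$ in both metrics. Lemma \ref{lem:mult} holds with marks spaced $L/(4\lambda^2)$ apart. The final count is then made with $|\cdot|'$.
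\end{Remark}

\section{Expanding products of subsets}\label{sec:products}

We turn to Theorem \ref{thm:stable}. If $H$ is finite or virtually cyclic, its growth rate vanishes for every geometric action, and both assertions follow from the exponential growth of $G$. So we assume that $H$ is stable, of infinite index, and not virtually cyclic. Then $\omega>0$, and Lemma \ref{lem:RD} applies to $H$.

Let $A_1,A_2,A_3$ be translates, possibly equal, with $A_2$ separated from neither $A_1$ nor $A_3$. Any two points of their union are joined by a concatenation of at most five uniformly Morse geodesics. By Lemma \ref{lem:known}(4), there is a uniform $\delta$ such that
\begin{equation}\label{eq:slim}
\text{every geodesic triangle with vertices in $A_1\cup A_2\cup A_3$ is $\delta$-slim.}
\end{equation}

The next lemma splits an element $h\in H$ into two parts. Up to bounded ambiguity, the first part is determined by its length and one end of a distant segment, and the second by its length and the other end.

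\begin{Lemma}\label{lem:split}
There are constants $R,C_2$ and sets $F(z,m)\subseteq H(m+C_2)$, for $z\in G$ and integers $m\ge0$, each with at most $C_2$ elements, such that the following holds. Let $h\in H$, $z\in G$ and $z'\in zH$. If some geodesics $[o,ho]$ and $[zo,z'o]$ are more than $R$ apart, then
\[h\in F(z,m)\,F(h^{-1}z',m')^{-1}\quad\text{for some $m,m'$ with }m+m'\le|h|.\]
\end{Lemma}

\begin{proof}
We attach a non-empty set $c(z)\subseteq X$ to each $z\in G$. If $Y$ and $zY$ are not separated, put $c(z)=\{zo\}$. If they are separated, the set $\Pi$ of points of $Y$ nearest to $zY$ is finite by Lemma \ref{lem:separated}, and we let $c(z)$ be the set of $y\in Y$ minimizing $\max_{p\in\Pi}d(y,p)$. In both cases $c(hz)=hc(z)$ for $h\in H$.

In the separated case $c(z)$ depends only on $zH$ and has diameter at most $4\delta+2D$. To see the bound, let $y_1,y_2\in c(z)$ realize the minimum $r$. By \eqref{eq:slim}, the midpoint of $[y_1,y_2]$ is within $r-d(y_1,y_2)/2+2\delta$ of every point of $\Pi$. It is also within $D$ of $Y$, so minimality gives $d(y_1,y_2)/2\le2\delta+D$.

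Fix a geodesic $\alpha_z$ from $o$ to a point of $c(z)$. Put $R=2\delta$, $\delta'=6\delta+2D$, and
\[F(z,m)=\{v\in H:\ vo\in\N_{\delta'+D}(\alpha_z),\ \ m-D\le|v|\le m+D+1\}.\]
These sets have uniformly bounded diameter, hence uniformly bounded cardinality.

Now take $h,z,z'$ as in the statement. The geodesic $\alpha=\alpha_z$ runs from $o$ to some $p\in c(z)$, and $\alpha'=h\alpha_{h^{-1}z'}$ runs from $ho$ to some $p'\in c(z')$. By \eqref{eq:slim},
\[[o,ho]\subseteq\N_{2\delta}(\alpha\cup[p,p']\cup\alpha').\]
If $Y$ and $zY$ are not separated, we take $[p,p']$ to be the given geodesic $[zo,z'o]$, which is too far away to contribute. If they are separated, then $d(p,p')\le4\delta+2D$. In both cases $[o,ho]\subseteq\N_{\delta'}(\alpha)\cup\N_{\delta'}(\alpha')$. By connectedness, some $u\in[o,ho]$ lies in both neighborhoods. Choose $v\in H$ with $d(vo,u)\le D$, and put $m=\lfloor d(o,u)\rfloor$ and $m'=\lfloor d(u,ho)\rfloor$. Then $v\in F(z,m)$ and $h^{-1}v\in F(h^{-1}z',m')$.
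\end{proof}

The following inequality takes the place of Lemma \ref{lem:mult}. Its useful feature is the exponent $\omega N/2$ in the error term.

\begin{Lemma}\label{lem:product}
Let $S_0,S\subseteq G$ be finite and non-empty, and suppose that
\[U:=S\,H(\ell)\,S\ \subseteq\ S_0H(r_1)S_0\cdots H(r_{k-1})S_0,\]
where $k\ge2$, $r_i\ge1$, $\sum r_i\le N$ and $0\le\ell\le N$. Then
\[(\sharp S)^2\,\sharp H(\ell)\le P(N)\,(\sharp U+Q),\qquad Q=\sharp S\,(\sharp S_0)^k\,e^{\omega N/2}\prod_iP(r_i).\]
\end{Lemma}

\begin{proof}
Fix a geodesic $[o,ho]$ for each $h\in H$. For each $g\in U$, fix one expression $g=s_1h_1\cdots h_{k-1}s_k$ with $s_i\in S_0$ and $h_i\in H(r_i)$. Write it as $g=g_ih_ig_i'$, where $g_i=s_1h_1\cdots s_i$, and let $\Gamma(g)=\bigcup_ig_i[o,h_io]$.

There are $\Lambda=(\sharp S)^2\,\sharp H(\ell)$ triples $(x,h,y)\in S\times H(\ell)\times S$. Call one \textit{near} if $x[o,ho]$ comes within $R$ of $\Gamma(xhy)$, and \textit{far} otherwise.

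\medskip\noindent\textit{Near triples.} The set
\[\Omega_0=\{(p,q)\in G\times G:\ pq\in U,\ po\in\N_{R+D}(\Gamma(pq))\}\]
has at most $CN\,\sharp U$ elements. For a near triple, cut $x[o,ho]$ at a point within $R$ of $\Gamma(xhy)$ and move this point by at most $D$ into $xY$. This gives $h=vv'$ with $(xv,v'y)\in\Omega_0$, where $|v|\le r+D$ and $|v'|\le\ell-r+1+D$ for an integer $r\in[0,\ell+1]$. So the number of near triples is at most
\[\sum_r\sum_{(p,q)\in\Omega_0}(1_S*1_{H(r+D)})(p)\,(1_{H(\ell-r+1+D)}*1_S)(q).\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:RD}, this is at most $P(N)\sqrt{\sharp\Omega_0}\;\sharp S\,e^{\omega\ell/2}$. By Lemma \ref{lem:annuli}, it is therefore at most $P(N)\sqrt{\Lambda\,\sharp U}$.

\medskip\noindent\textit{Far triples.} Let $(x,h,y)$ be far and $g=xhy$. Apply Lemma \ref{lem:split} to $h_i$ with $z=g_i^{-1}x$ and $z'=g_i^{-1}xh$. Since $h_i^{-1}z'=g_i'y^{-1}$, we get
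\begin{equation}\label{eq:two}
h_i\in F(g_i^{-1}x,m_i)\,F(g_i'y^{-1},m_i')^{-1},\qquad m_i+m_i'\le r_i.
\end{equation}
Thus $\sum m_i'\le N/2$ or $\sum m_i\le N/2$.

Let $\Omega_1$ be the set of pairs $(x,hy)$ coming from far triples of the first kind. Such a pair is determined by $x$ and the fixed expression of $g$. To count them, choose $x$, all the $s_i$, and all the integers $m_i,m_i'$. Then choose $h_1,h_2,\dots$ from left to right. When $h_i$ is chosen, $g_i^{-1}x$ is already known, so \eqref{eq:two} leaves at most
\[C_2\,\sharp H(m_i'+C_2)\le P(r_i)e^{\omega m_i'}\]
possibilities. Hence $\sharp\Omega_1\le Q$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:RD}(1), the number of far triples of the first kind is at most
\[\sum_{(x,q)\in\Omega_1}1_S(x)\,(1_{H(\ell)}*1_S)(q)\le P(N)\sqrt{\Lambda Q}.\]
For the second kind, count the pairs $(xh,y)$. Choose $y$ first and the $h_i$ from right to left, so that $g_i'y^{-1}$ is known at each step. The same bound results.

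Altogether $\Lambda\le P(N)\sqrt\Lambda\,(\sqrt{\sharp U}+\sqrt Q)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}(1)]
For $K,L\ge2$, to be chosen in this order, put
\[\ell_j=KL2^j,\qquad n_j=L2^j(1+Kj/2),\qquad S_0=B(L),\qquad S_{j+1}=S_jH(\ell_j)S_j.\]
Then $n_{j+1}=2n_j+\ell_j$ and $S_j\subseteq B(n_j)$. Let $f_j=\log\sharp S_j-\omega n_j$.

The set $S_{j+1}$ is a product of $k=2^{j+1}$ copies of $S_0$, separated by $2^{j-i}$ copies of $H(\ell_i)$ for each $i\le j$. Apply Lemma \ref{lem:product} with $S=S_j$, $\ell=\ell_j$ and $N=n_{j+1}$. By \eqref{eq:balls},
\[\log\Big(P(n_{j+1})\,(\sharp S_0)^k\prod_{i\le j}P(\ell_i)^{2^{j-i}}\Big)\le C\,2^jL\log K,\]
with $C$ independent of $K,L,j$. Suppose that $f_j\ge0$. Then $e^{\omega N/2}\le\sharp S_j\,e^{\omega\ell_j/2}$, and Lemma \ref{lem:annuli} gives
\[\frac{P(N)\,Q}{(\sharp S_j)^2\,\sharp H(\ell_j)}\le\exp\big(2D\omega+2^jL(C\log K-\omega K/2)\big).\]
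As $\omega>0$, we can fix $K$ so that the right side is at most $1/2$ for all $L$ and $j$. Lemma \ref{lem:product} then gives $\sharp S_{j+1}\ge(\sharp S_j)^2\,\sharp H(\ell_j)/(2P(n_{j+1}))$. So there is $C_3$, independent of $L$ and $j$, such that
\[f_j\ge0\quad\Longrightarrow\quad f_{j+1}\ge2f_j-C_3(\log L+j).\]
By Theorem \ref{thm:morse}, $f_0\ge\sqrt L$ for large $L$. Fix $L$ with $f_0\ge1+C_3(\log L+1)$. By induction,
\[2^{-j}f_j\ge f_0-C_3\sum_{i<j}2^{-i-1}(\log L+i)\ge1\qquad\text{for all }j.\]

Finally, let $n_j\le n<n_{j+1}$. Since $B(n)\supseteq S_jH(n-n_j)$, Lemmas \ref{lem:annuli} and \ref{lem:RD}(2) give
\[\log\sharp B(n)\ge\omega n+2^j-O(\log n).\]
The formula for $n_{j+1}$ shows that $2^j$ is at least a positive constant times $n/\log n$.
\end{proof}

\section{Producing the growth gap}\label{sec:gap}

We keep the assumptions of Section \ref{sec:products} until Theorem \ref{thm:stable} is proved. The plan is to add generators which speed up $G$ but give no useful shortcut between points of $H$.

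\begin{Lemma}\label{lem:b}
There is $b\in G$ such that every translate is separated from $Y$ or from $bY$.
\end{Lemma}

\begin{proof}
Otherwise, for each $g\in G$ some translate $A$ is separated from neither $Y$ nor $gY$. Join $o$ to $go$ by five geodesics passing through $Y$, $A$ and $gY$. By \eqref{eq:slim}, $[o,go]\subseteq\N_{4\delta+D}(Y\cup A\cup gY)$. Cutting at the last point near $Y$, and then if necessary at the last point near $A$, divides $[o,go]$ into at most three segments, each with both ends within $4\delta+D$ of one translate. Hence
\[g\in H(r_1+C)\,B(C)\,H(r_2+C)\,B(C)\,H(r_3+C)\]
for integers $r_i\ge0$ with $r_1+r_2+r_3\le|g|$. Lemma \ref{lem:RD}(3) now gives $\sharp B(n)\le P(n)e^{\omega n}$, contrary to Theorem \ref{thm:morse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}(2)]
We may assume $\epsilon<1$. Put
\[V=H(m)\,b\,H(\epsilon m/2),\qquad T=B(m)\cup V\cup V^{-1}.\]
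For large $m$, the set $T$ generates $G$ and lies in $B((1+\epsilon)m)$. By Lemmas \ref{lem:annuli} and \ref{lem:RD}(2), $\sharp(SV)\ge\sharp S\,e^{(1+\epsilon/2)\omega m}/P(m)$ for every finite $S$. Iterating,
\begin{equation}\label{eq:lower}
\omega_T(G)\ge(1+\epsilon/2)\,\omega m-O(\log m).
\end{equation}

Put $m'=m+|b|+9\varphi(6m)$. We claim that $d_Y(xo,xto)\le m'$ whenever $x\in G$, $t\in T$ and $d(xo,Y)\le4m$. For $t\in B(m)$, this is Lemma \ref{lem:image}(3). Otherwise $t=h_1b^{\pm1}h_2$, and the points $xo$, $xh_1o$, $xh_1b^{\pm1}o$, $xto$ lie in $\N_{6m}(Y)$. By Lemma \ref{lem:b}, $Y$ is separated from $xY$ or from $xtY$. So one of the two outer steps contributes at most $\varphi(6m)$, by Lemma \ref{lem:separated}. The other two steps contribute at most $m+|b|+8\varphi(6m)$, by Lemma \ref{lem:image}(3). This proves the claim.

Now let $h=t_1\cdots t_q\in H$ with $t_i\in T$, and put $x_i=t_1\cdots t_io$. If $d(x_i,Y)\le4m$ and $i<q$, the claim gives $d_Y(x_i,x_{i+1})\le m'$. If $r=d(x_i,Y)>4m$, put $p=\lfloor r/(2m)\rfloor$. Then $i+p\le q$ because $x_q\in Y$, and $d(x_i,x_{i+p})\le r$. Thus
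\[d_Y(x_i,x_{i+p})\le\rho(r)\le r/4\le pm'.\]
Advancing from $x_0$ to $x_q$ by these two rules, we obtain $|h|=d_Y(x_0,x_q)\le qm'$. Hence $\omega_T(H)\le\omega m'=(1+o(1))\,\omega m$. For large $m$, this is smaller than the bound \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
It suffices to find $\alpha\in(0,1)$ such that, for large integers $n$,
\begin{equation}\label{eq:double}
2\log\sharp B(n)\le\log\sharp B(2n)+O(n^\alpha).
\end{equation}
Indeed, dividing by $2n$ and summing over the scales $2^kn$ gives $\log\sharp B(n)\le\omega(G)n+O(n^\alpha)$. By Theorem \ref{thm:morse}, this excludes $\omega(H)=\omega(G)$.

In case (2), inequality \eqref{eq:double} is Lemma \ref{lem:RD}(2) applied to $G$ itself. In case (3), Schesler \cite[Section 5]{Sch22} constructs maps $B(s)\times B(t)\to B(s+t+C)$ whose fibers have at most $C(t+1)$ elements. Together with \eqref{eq:balls}, this gives \eqref{eq:double}.

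In case (1) we argue as in the sublinear extension lemma of \cite{DY26a}. Let $H_0$ be the given subgroup, and let $Y,\kappa,\varphi,a$ refer to $H_0$. We may assume $\alpha>0$. For $n\ge|a|$, put $\phi=\varphi(2n)$ and $\tau=2\phi+2|a|$. Both are $O(n^\alpha)$.

For $y\in B(n)$, let $z$ be the first point of $[yo,o]$ in $\N_\kappa(Y)\cup\N_\kappa(aY)$. If $z\in\N_\kappa(aY)$, then Lemmas \ref{lem:image}(1) and \ref{lem:separated} give
\[d_Y(yo,o)\le d_Y(yo,z)+d_Y(z,ao)+d_Y(ao,o)\le\tau.\]
If $z\in\N_\kappa(Y)$, then in the same way $d_{aY}(yo,ao)\le\tau$. So $y$ or $a^{-1}y$ belongs to
\[B'=\{g\in B(n+|a|):d_Y(o,go)\le\tau\},\]
and $\sharp B'\ge\sharp B(n)/2$.

By Lemma \ref{lem:annuli}, there is $h\in H_0$ with $|h|>2\tau+\phi$ and $|h|=O(n^\alpha)$. For $x,y\in B'$ we have $d_Y(xo,hyo)>\phi$. By Lemma \ref{lem:image}, every geodesic $[xo,hyo]$ passes within $\tau+\phi+\kappa$ of $o$. Thus, for $g=x^{-1}hy$, the point $x^{-1}o$ is within $O(n^\alpha)$ of any fixed geodesic $[o,go]$. It follows that $(x,y)\mapsto g$ maps $B'\times B'$ into $B(2n+O(n^\alpha))$ with fibers of size at most $e^{O(n^\alpha)}$. By \eqref{eq:balls}, inequality \eqref{eq:double} follows.
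\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH17} G. Arzhantseva, C. Cashen, D. Gruber, and D. Hume. Characterizations of Morse quasi-geodesics via superlinear divergence and sublinear contraction. \textit{Doc. Math.} 22 (2017).

\bibitem{dBE52} N. G. de Bruijn and P. Erd\H{o}s. Some linear and some quadratic recursion formulas II. \textit{Indag. Math.} 14 (1952).

\bibitem{Cor17} M. Cordes. Morse boundaries of proper geodesic metric spaces. \textit{Groups Geom. Dyn.} 11 (2017).

\bibitem{CRSZ22} M. Cordes, J. Russell, D. Spriano, and A. Zalloum. Regularity of Morse geodesics and growth of stable subgroups. \textit{J. Topol.} 15 (2022).

\bibitem{DFW19} F. Dahmani, D. Futer, and D. Wise. Growth of quasiconvex subgroups. \textit{Math. Proc. Cambridge Philos. Soc.} 167 (2019).

\bibitem{DPPS11} F. Dal'Bo, M. Peign\'e, J.-C. Picaud, and A. Sambusetti. On the growth of quotients of Kleinian groups. \textit{Ergodic Theory Dynam. Systems} 31 (2011).

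\bibitem{DY26a} L. Ding and W. Yang. Sublinear projection tracking in acylindrically hyperbolic groups. arXiv:2607.25555.

\bibitem{DY26b} L. Ding and W. Yang. Growth gaps and exponential genericity in acylindrically hyperbolic groups. arXiv:2607.25578.

\bibitem{DT15} M. Durham and S. Taylor. Convex cocompactness and stability in mapping class groups. \textit{Algebr. Geom. Topol.} 15 (2015).

\bibitem{Haa79} U. Haagerup. An example of a non nuclear $C^*$-algebra, which has the metric approximation property. \textit{Invent. Math.} 50 (1979).

\bibitem{HL24} S. Han and Q. Liu. Growth rate gap for stable subgroups. arXiv:2412.11244.

\bibitem{dlH88} P. de la Harpe. Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint. \textit{C. R. Acad. Sci. Paris} 307 (1988).

\bibitem{Jol90} P. Jolissaint. Rapidly decreasing functions in reduced $C^*$-algebras of groups. \textit{Trans. Amer. Math. Soc.} 317 (1990).

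\bibitem{Leg24} X. Legaspi. Growth of quasi-convex subgroups in groups with a constricting element. arXiv:2206.06749.

\bibitem{OOS09} A. Ol'shanskii, D. Osin, and M. Sapir. Lacunary hyperbolic groups. \textit{Geom. Topol.} 13 (2009).

\bibitem{Rag26} K. Ragosta. Growth rates, stable subgroups, and regular languages. arXiv:2607.01872.

\bibitem{RST22} J. Russell, D. Spriano, and H. C. Tran. The local-to-global property for Morse quasi-geodesics. \textit{Math. Z.} 300 (2022).

\bibitem{Sap15} M. Sapir. The rapid decay property and centroids in groups. arXiv:1405.0757.

\bibitem{Sch22} E. Schesler. The relative exponential growth rate of subgroups of acylindrically hyperbolic groups. arXiv:1611.06393.

\bibitem{Tran19} H. C. Tran. On strongly quasiconvex subgroups. \textit{Geom. Topol.} 23 (2019).

\bibitem{Yang19} W. Yang. Statistically convex-cocompact actions of groups with contracting elements. \textit{Int. Math. Res. Not.} (2019).

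\end{thebibliography}

\end{document}
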